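\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.75cm,right=2.75cm,top=2.9cm,bottom=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\la}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Sob}{\mathcal S}
\newcommand{\Res}{\mathcal R_f}
\DeclareMathOperator{\dist}{dist}

\title[Schr\"odinger-Poisson systems beyond small coupling]{Schr\"odinger-Poisson systems with a general critical nonlinearity beyond small coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
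\keywords{Schr\"odinger-Poisson systems, critical growth, bounded Palais-Smale sequences}

\begin{document}

\begin{abstract}
We find a positive solution of a Schr\"odinger-Poisson system for every coupling constant at which the mountain pass level lies below the concentration threshold. Neither an Ambrosetti-Rabinowitz nor a monotonicity condition is imposed. A null set of couplings is left out only when the primitive of the nonlinearity has exactly cubic growth. A nonexistence theorem shows that the condition on the level cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction and main results}

\noindent
This paper deals with positive solutions $(u,\phi)\in H^1(\R^3)\times\mathcal D^{1,2}(\R^3)$ of
\begin{equation}\label{SP}
\begin{cases}
-\Delta u+u+\la\phi u=f(u)&\text{in }\R^3,\\
-\Delta\phi=\la u^2&\text{in }\R^3,
\end{cases}
\end{equation}
where $\la>0$ and $f$ may grow critically. The system governs standing waves of charged particles in their own electrostatic field. We write $F(s)=\int_0^sf$.

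For $f(u)=u^{p-1}$, Ruiz \cite{Ruiz} found a positive radial solution for all $\la$ if $3<p<6$. For $2<p\le3$ he proved existence for small $\la$ and nonexistence for large $\la$. Under the subcritical Berestycki-Lions conditions, Azzollini, d'Avenia and Pomponio \cite{AdP} obtained a solution for small $\la$; see also Jeong and Seok \cite{JS}. At critical growth, Zhang, do \'O and Squassina proved the following.

\begin{theoremletter}[see \cite{ZdS}]\label{ThA}
Suppose that
\begin{itemize}
\item[$(f_1)$] $f\in C(\R,\R)$ vanishes on $(-\infty,0]$, and $f(s)=o(s)$ as $s\to0$;
\item[$(f_2)$] $\limsup_{s\to\infty}f(s)/s^5\le1$;
\item[$(f_3)$] $f(s)\ge\mu s^{q-1}$ for $s\ge0$, where $q\in(2,6)$ and
$\mu>\mu_q:=\big[\frac{3q-6}{2q\Sob^{3/2}}\big]^{\frac{q-2}2}\mathcal C_q^{q/2}$.
\end{itemize}
Then \eqref{SP} has a positive solution for all sufficiently small $\la>0$. As $\la\to0$, a subsequence of these solutions tends to a ground state of $-\Delta u+u=f(u)$.
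\end{theoremletter}

\noindent
Here $\Sob$ and $\mathcal C_q$ are the best constants in $\Sob\|u\|_6^2\le\|\nabla u\|_2^2$ and $\mathcal C_q\|u\|_q^2\le\|u\|_{H^1}^2$.

The results known to us that reach all couplings in a nonperturbative range use some structure of $f$ to bound Palais-Smale sequences. J.~Zhang \cite{Zhang} treated critical nonlinearities satisfying the Ambrosetti-Rabinowitz condition $0<\gamma F(s)\le sf(s)$ with $\gamma>3$. Tang and Chen \cite{TC} treated subcritical ones with $F(s)/s^3\to\infty$, under a monotonicity condition adapted to the Nehari-Poho\v zaev manifold. Chen and Wu \cite{CW} assumed $f(s)\sim as^{q-1}$ with $2\le q<3$, so that the energy is coercive on radial functions. Without such structure, the monotonicity trick \cite{Struwe,Jean} gives bounded Palais-Smale sequences only for almost every $\la$.

Our purpose is to remove the smallness of $\la$ from Theorem~\ref{ThA} without adding conditions of this kind. Besides $(f_1)$, we assume only
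\begin{itemize}
\item[$(f_\infty)$] there is $\kappa>0$ such that $s\le f(s)\le\kappa s^5$ for all large $s$.
\end{itemize}
This follows from $(f_2)$ and $(f_3)$. Let $\G_\la$ be the energy functional \eqref{energy}, and let
\[
c_\la=\inf\Big\{\max_{[0,1]}\G_\la\circ\gamma:\ \gamma\in C([0,1],H^1_r),\ \gamma(0)=0,\ \G_\la(\gamma(1))<0\Big\},\qquad\inf\emptyset=\infty,
\]
be its radial mountain pass level. Following the generalized Sobolev constants of \cite{FM}, we define the concentration threshold
\[
c_*=(54\Sigma)^{-1/2}\in(0,\infty],\qquad \Sigma=\lim_{T\to\infty}\Sigma_T,\qquad
\Sigma_T=\sup_{v\in\mathcal D_r^{1,2},\ \|\nabla v\|_2=1}\int_{\{v>T\}}F(v).
\]
For large $T$ the numbers $\Sigma_T$ are finite, nonnegative and nonincreasing. By Sobolev's inequality,
\begin{equation}\label{cstar}
c_*\ge\tfrac13\Sob^{3/2}\ \text{ if }\ \limsup_{s\to\infty}F(s)/s^6\le\tfrac16,\qquad
c_*=\infty\ \text{ if }\ F(s)=o(s^6)\text{ at infinity}.
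\end{equation}
Finally, with the absolute constant $C_*$ of Proposition~\ref{key}, we put
\[
\Res=\Big\{\la>0:\ \frac{\la}{C_*}\le\liminf_{s\to\infty}\frac{F(s)}{s^3}\le\limsup_{s\to\infty}\frac{F(s)}{s^3}\le C_*\la\Big\}.
\]
This set is \emph{empty} unless $F(s)/s^3$ stays between two positive constants for all large $s$. In any case it is a compact subset of $(0,\infty)$.

\begin{theorem}\label{main}
Suppose that $f$ satisfies $(f_1)$ and $(f_\infty)$.
\begin{itemize}
\item[(i)] We have $0<c_\la\le c_*$ for all $\la\ge0$, and $\{\la\ge0:c_\la<c_*\}=[0,\la_*)$ for some $\la_*\in[0,\infty]$.
\item[(ii)] For every $\la\in(0,\la_*)\setminus\Res$, and for almost every $\la\in(0,\la_*)\cap\Res$, system \eqref{SP} has a positive radial solution $(u_\la,\phi_\la)$ with $\G_\la(u_\la)=c_\la$.
\item[(iii)] If $\la_*>0$, these solutions can be chosen so that every sequence $\la\to0$ has a subsequence along which $(u_\la,\phi_\la)\to(u,0)$ in $H^1\times\mathcal D^{1,2}$, where $u$ is a ground state of $-\Delta u+u=f(u)$.
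\end{itemize}
\end{theorem}

\noindent
The first corollary shows that this contains Theorem~\ref{ThA}. The second gives existence for all couplings.

\begin{corollary}\label{cor1}
Under $(f_1)$-$(f_3)$ we have $\la_*>0$. If $\mu\ge2\mu_q$, then $\la_*\ge k_q\,\mu^{3/(6-q)}$, where $k_q>0$ depends only on $q$. If $q>3$, or if $\limsup_{s\to\infty}F(s)/s^6>0$, then \eqref{SP} has a positive radial solution for every $\la\in(0,\la_*)$.
\end{corollary}

\begin{corollary}\label{cor2}
Suppose that $(f_1)$ holds, that $f(s)=O(s^5)$ as $s\to\infty$, and that one of the following holds, all limits being taken as $s\to\infty$:
\begin{itemize}
\item[(a)] $F$ is bounded below, $F(s)/s^6\to0$ and $\limsup F(s)/s^3=\infty$;
\item[(b)] $F(s)/s^6\to1/6$ and $(F(s)-s^6/6)/s^4\to\infty$.
\end{itemize}
Then \eqref{SP} has a positive radial solution for every $\la>0$.
\end{corollary}

\noindent
Thus, for subcritical $f$ satisfying $(f_1)$, the condition $F(s)/s^3\to\infty$ alone gives a solution for all $\la$. At critical growth this is false, however large $\mu$ is.

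\begin{theorem}\label{non}
Let $f(s)=\mu s^{q-1}+s^5$ for $s\ge0$, with $2<q<4$ and $\mu>0$. Then \eqref{SP} has no positive radial solution when $\la$ is large enough.
\end{theorem}

\begin{remark}\rm
When $F$ has exactly cubic growth, we do not know whether the null set in Theorem~\ref{main}(ii) can be nonempty. We do not claim that $u_\la$ has least energy for $\la>0$.
\end{remark}

Instead of bounding Palais-Smale sequences directly, we bound the component $W_\la$ of $0$ in $\{\G_\la<c_\la\}$, a potential well in the sense of \cite{PS}. Since $\G_\la\ge0$ on $W_\la$, no descending path that starts there can lose more energy than $c_\la$. Dilating a small ball, we deduce that elements of $W_\la$ carry little gradient energy near the origin. This step is a finite version of the stability arguments for radial solutions in \cite{CC}. If $W_\la$ is unbounded, minimizing in it with prescribed Coulomb energy produces large solutions of nearby equations. A pointwise estimate in the spirit of Modica \cite{Modica} shows that these cannot consist of thin shells. The only remaining scaling is $t^2u(tx)$, and it forces $F$ to be cubic.

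Section 2 contains the functional setting, the pointwise estimate and a compactness lemma. Section 3 studies the minimax level and its well, and Section 4 shows that the well is bounded. Theorem~\ref{main} and its corollaries are proved in Section 5, and Theorem~\ref{non} in Section 6.

\medskip
\noindent{\bf Notations.}
\begin{itemize}
\item $\|\cdot\|_p$ and $\|\cdot\|$ are the norms of $L^p(\R^3)$ and $H^1(\R^3)$, and $B_R=\{|x|<R\}$.
\item $H^1_r$ and $\mathcal D^{1,2}_r$ are the radial subspaces. We write $u=u(r)$ with $r=|x|$.
\item Integrals without a differential are taken with respect to $\mathrm dx$, over $\R^3$ by default.
\item $a_\pm=\max\{\pm a,0\}$, $g(s)=f(s)-s$ and $G(s)=F(s)-s^2/2$.
\end{itemize}

\section{Preliminaries and functional setting}

\noindent
Unless otherwise stated, $(f_1)$ and $(f_\infty)$ are in force. Then $F$ is bounded below, and there are $K,C>0$ such that
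\begin{equation}\label{gbounds}
g(s)\ge-Ks\quad(s\ge0),\qquad G(s)\le-\tfrac14s^2+Cs^6\quad(s\in\R).
\end{equation}
We use the compact embeddings $H^1_r\subset L^p$ for $2<p<6$, and the radial and Hardy inequalities
\begin{equation}\label{radial}
4\pi r\,v(r)^2\le\|\nabla v\|_2^2,\qquad\int\frac{v^2}{|x|^2}\le4\|\nabla v\|_2^2\qquad(v\in\mathcal D_r^{1,2}).
\end{equation}
For $u\in H^1_r$ and $\la\ge0$, the solution of $-\Delta\phi=\la u^2$ is given by Newton's formula
\begin{equation}\label{newton}
\phi_u(r)=\la\int_0^\infty\frac{u(t)^2t^2}{\max\{r,t\}}\ud t.
\end{equation}
So $\phi_u$ is nonincreasing, $r\phi_u$ is nondecreasing, and $\phi_u(0)\le C\la\|u\|^2$. If $u>0$ and $\la>0$, then $\phi_u'<0$ on $(0,\infty)$. Set
\[
A(u)=\int|\nabla u|^2,\qquad D(u)=\la\int\phi_uu^2=\int|\nabla\phi_u|^2,\qquad V(u)=\int G(u),
\]
\begin{equation}\label{energy}
\G_\la(u)=\tfrac12A(u)+\tfrac14D(u)-V(u).
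\end{equation}
The following facts are standard; see \cite{Ruiz,AdP}. One has $D(u)\le C\la^2\|u\|_{12/5}^4$. If $u_n\rightharpoonup u$ in $H^1_r$, then $\phi_{u_n}\to\phi_u$ in $\mathcal D^{1,2}$. The functional $\G_\la$ is $C^1$ on $H^1_r$, and each nonzero critical point $u$ gives a positive solution $(u,\phi_u)$ of \eqref{SP}. By \eqref{gbounds},
\begin{equation}\label{mass}
\|u\|_2^2\le4\G_\la(u)+CA(u)^3,
\end{equation}
with $C$ independent of $\la$.

\begin{lemma}\label{modica}
Let $\psi\in C^1(0,\infty)$ be bounded, with $\psi'<0$ and $\psi(\infty)=0$. Let $u\in H^1_r$ be a positive solution of $-\Delta u+\psi u=g(u)$. For $\theta\in(0,1]$ put
\[
U=G(u)-\tfrac12\psi u^2,\qquad b(r)=\frac\theta2\big(\psi(r)+K\big)+\frac2{\theta r^2}.
\]
Then $u$ and $u'$ decay exponentially, and
\begin{gather}
\tfrac12\big((u')_-\big)^2+U\le b\,u^2\quad\text{on }(0,\infty),\label{pointwise}\\
A(u)\le64\Big(\Big|\int U\Big|+\int bu^2\Big).\label{integral}
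\end{gather}
\end{lemma}

\begin{proof}
The function $w=ru$ is positive, of class $C^2$ and square integrable on $(0,\infty)$, and $w/2\le w''\le2w$ for large $r$. Hence $w$ eventually decreases to $0$, and $w'\to0$. Multiplying by $w'$ and integrating gives $w^2/2\le w'^2\le2w^2$ for large $r$. So $u$ decays exponentially and $|u'|\le Cu$ at infinity.

\emph{Proof of \eqref{pointwise}.} Fix $r_0>0$, and put $b_0=b(r_0)$ and $Y=\frac12((u')_-)^2+U-b_0u^2$. The function $Y/u$ is $C^1$ and tends to $0$ at infinity. Suppose that $Y(r_0)>0$. Then $Y/u$ attains a positive maximum over $[r_0,\infty)$ at some $r_1$.

If $u'(r_1)>0$, there is $r_2>r_1$ with $u(r_2)=u(r_1)$. Since $\psi$ is strictly decreasing, $Y(r_2)>Y(r_1)$, which is impossible. So $u'(r_1)\le0$, and at $r_1$ the equation gives
\begin{equation}\label{Yder}
u^2(Y/u)'=-\tfrac12\psi'u^3+|u'|\Big(Y+2b_0u^2-\frac{2u|u'|}r\Big).
\end{equation}
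By \eqref{gbounds}, $\frac12u'^2\le Y+b_0u^2+\frac12(\psi+K)u^2$ at this point. Since $b(r_1)\le b_0$ and $Y(r_1)>0$,
\[
\frac{2u|u'|}r\le\frac\theta2u'^2+\frac{2u^2}{\theta r^2}\le\theta Y+\theta b_0u^2+b(r_1)u^2\le Y+2b_0u^2.
\]
Thus \eqref{Yder} is strictly positive, contradicting maximality. Hence $Y(r_0)\le0$.

\emph{Proof of \eqref{integral}.} Let $Z=|\int U|+\int bu^2$. From \eqref{pointwise} we get
\begin{equation}\label{Z}
\int\big((u')_-\big)^2\le2Z,\qquad\int U_-=\int U_+-\int U\le Z.
\end{equation}
Next, $(\frac12u'^2+U)'=-2u'^2/r-\frac12\psi'u^2\ge-2u'^2/r$. Integrating from $r$ to $\infty$ yields
\[
u'^2\le2U_-+y^2,\qquad\text{where}\quad
y(r)=\Big(4\int_0^\infty u'(t)^2\min\{1,(t/r)^4\}\frac{\mathrm dt}t\Big)^{1/2}.
\]
By Fubini's theorem, $\int y^2=\frac{16}3A(u)$. The function $r^2y$ is nonnegative, nondecreasing and bounded. As $u>0$ and $u(\infty)=0$, integration by parts gives $\int_0^\infty u'\,r^2y\ud r\le0$, that is, $\int|u'|y\le2\int(u')_-\,y$. Therefore, by \eqref{Z},
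\[
A(u)\le\int|u'|(2U_-)^{1/2}+2\int(u')_-\,y\le\big(2ZA(u)\big)^{1/2}\Big(1+\frac8{\sqrt3}\Big).
\]
Since $2(1+8/\sqrt3)^2<64$, this proves \eqref{integral}.
\end{proof}

\begin{lemma}\label{compact}
Let $\la\ge0$, $u_n\rightharpoonup u$ in $H^1_r$ and $\G_\la'(u_n)\to0$. Along a subsequence, either $u_n\to u$ in $H^1_r$, or $c_*<\infty$ and $\lim_n\int_{B_R}|\nabla u_n|^2\ge3c_*$ for every $R>0$.
\end{lemma}

\begin{proof}
Passing to the weak limit gives $\G_\la'(u)=0$. Outside any ball $B_R$ the $u_n$ are uniformly bounded by \eqref{radial}, so $|f(u_n)|\le\e|u_n|+C_{\e,R}u_n^2$ there. Test $\G_\la'(u_n)-\G_\la'(u)$ with the product of $u_n-u$ and a radial cut-off vanishing near $0$. The compact embeddings then give $u_n\to u$ in $H^1(\{|x|>R\})$ for all $R>0$, and $u_n\to u$ in $L^2(\R^3)$. Take a subsequence with $A(u_n)\to A(u)+\beta$ and $V(u_n)\to V(u)+\nu$. For each bounded $k$ which is constant near $0$,
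\begin{equation}\label{defect}
\int k|\nabla u_n|^2\to\int k|\nabla u|^2+\beta k(0),\qquad\int kG(u_n)\to\int kG(u)+\nu k(0).
\end{equation}

We claim that $\beta=6\nu$. Let $z_n\in H^1_r$ solve $-\Delta z_n+z_n=f(u_n)-\la\phi_{u_n}u_n$. Then $z_n\in C^2(0,\infty)$ and $\|z_n-u_n\|=\|\G_\la'(u_n)\|\to0$. Fix a radial $\chi\in C_c^\infty(\R^3)$ equal to $1$ near $0$. Multiply the equation
\[
-\Delta z_n=g(u_n)-\la\phi_{u_n}u_n+(u_n-z_n)
\]
by $\chi rz_n'$ and integrate. By \eqref{radial} we have $r^2u_n^{10}\le Cu_n^6$, so $\chi rg(u_n)$ is bounded in $L^2$. We may therefore replace $z_n'$ by $u_n'$ on the right, with an error $o(1)$. Integration by parts gives
\[
\frac12\int(\chi-r\chi')|\nabla u_n|^2=\int(3\chi+r\chi')G(u_n)+\la\int\chi r\,\phi_{u_n}u_nu_n'+o(1).
\]
The boundary terms vanish because $r^3(z_n'^2+|G(u_n)|)\to0$ along some sequence $r\to0$. The same identity holds for $u$ without error. The last integral converges, since $\phi_{u_n}u_n\to\phi_uu$ in $L^2$. The claim now follows from \eqref{defect}.

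By dilation, $\int_{\{v>T\}}F(v)\le\Sigma_T\|\nabla v\|_2^6$ for all $v\in\mathcal D^{1,2}_r$. Apply this to the function equal to $u_n$ in $B_R$ and to $Ru_n(R)/r$ outside. For large $T$ we obtain
\[
\int_{B_R}G(u_n)\le C_TR^3+\Sigma_T\Big(\int_{B_R}|\nabla u_n|^2+4\pi Ru_n(R)^2\Big)^3.
\]
Let $n\to\infty$. Then let $R\to0$ along a sequence with $Ru(R)^2\to0$, which exists by Hardy's inequality. Finally let $T\to\infty$. We get $\beta=6\nu\le6\Sigma\beta^3$. So either $\beta=0$, or $\Sigma>0$ and $\beta\ge(6\Sigma)^{-1/2}=3c_*$.
\end{proof}

\section{The minimax level}

\begin{proposition}\label{level}
The map $\la\mapsto c_\la$ is nondecreasing and upper semicontinuous on $[0,\infty)$, and $0<c_\la\le c_*$.
\end{proposition}

\begin{proof}
Positivity follows from $\G_\la(u)\ge\frac14\|u\|^2-C\|u\|^6$, and monotonicity from that of $\G_\la$. A path admissible for $\la$ remains admissible for nearby couplings, and its maximal energy depends continuously on the coupling. This gives upper semicontinuity.

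To prove $c_\la\le c_*$ we may assume $\Sigma>0$. Choose $T_n\to\infty$ and $v_n\in\mathcal D_r^{1,2}$ with $\|\nabla v_n\|_2=1$ and $\int_{\{v_n>T_n\}}F(v_n)\to\Sigma$. By \eqref{radial}, $\{v_n>T_n\}\subset B_{T_n^{-2}}$. By Hardy's inequality and the pigeonhole principle, there are $\rho_n\in[T_n^{-2},T_n^{-1}]$ such that $\int_{B_{2\rho_n}\setminus B_{\rho_n}}v_n^2/|x|^2\to0$. Cutting $v_n$ off in this annulus gives $w_n\in H^1_r$, supported in $\overline B_{2\rho_n}$, with $A(w_n)\le1+o(1)$ and $\|w_n\|_p\to0$ for $p<6$. Since $F$ is bounded below, $V(w_n)\ge\Sigma+o(1)$. Hence
\[
\G_\la(w_n(\cdot/t))\le t/2-\Sigma t^3+o(1)\quad\text{uniformly for }0<t\le\Sigma^{-1/2}.
\]
The function $t/2-\Sigma t^3$ has maximum $c_*$ and is negative at $t=\Sigma^{-1/2}$.
\end{proof}

For $0<c<\infty$, a \emph{well of depth $c$} is a path component $W$ of the open set $\{u\in H^1_r:\G_\la(u)<c\}$ such that $\G_\la\ge0$ on $W$. Wells are open. If $c_\la<\infty$, the component $W_\la$ of $0$ in $\{\G_\la<c_\la\}$ is a well, by the definition of $c_\la$. A path which starts in a well and along which $\G_\la$ does not increase stays in that well. In particular, its energy stays nonnegative.

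\begin{lemma}\label{descent}
Let $u$ belong to a well, and let $(u_t)_{0<t\le2}$ be a continuous path in $H^1_r$ with $u_1=u$. Suppose that $\G_\la(u_t)=\frac12at-vt^3+e(t)$, where $a,v\in\R$, $e\in C^2$, and $te''-2e'\le m$ on $(0,2]$. Then $a\le3\G_\la(u)+m$.
\end{lemma}

\begin{proof}
We may assume $B:=a-m>0$. The function $E(t)=\G_\la(u_t)$ satisfies $(E'/t^2)'\le-B/t^3$.

If $E'(1)\ge0$, then $E'(t)\ge\frac B2(1-t^2)$ on $(0,1]$. So the path descends as $t$ decreases from $1$, and $0\le E(0+)\le E(1)-B/3$.

If $E'(1)<0$, then $E'(t)\le-\frac B2(t^2-1)$ on $[1,2]$. So the path descends as $t$ increases from $1$, and $0\le E(2)\le E(1)-2B/3$.
\end{proof}

\begin{proposition}\label{core}
There is an absolute constant $C$ such that, for every $u$ in a well and all $0<R_1<R_2$,
\begin{gather}
A(u)\le3\G_\la(u)+40D(u),\label{AD}\\
\int_{B_{R_1}}|\nabla u|^2\le3\G_\la(u)+C\,\frac{A(u)+\|G(u)\|_1}{\log(R_2/R_1)}+CR_2\,\phi_u(0)^2.\label{nocore}
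\end{gather}
\end{proposition}

\begin{proof}
For \eqref{AD}, apply Lemma~\ref{descent} to $u_t=u(\cdot/t)$, with $a=A(u)$ and $e(t)=t^5D(u)/4$.

For \eqref{nocore}, fix $R>0$ and consider the continuous path
\[
u_t(r)=u(r/t)\quad(r\le tR),\qquad u_t(r)=u\big(r-(t-1)R\big)\quad(r\ge tR).
\]
Put $\zeta(x)=\min\{1,R/|x|\}$, $\alpha_t=1+(t-1)\zeta$ and $\beta_t=1+(t-1)1_{B_R}$. The map $x\mapsto\alpha_t(x)x$ carries $u$ to $u_t$ and has Jacobian $\alpha_t^2\beta_t$. By \eqref{newton},
\[
\G_\la(u_t)=\frac t2\int_{B_R}|\nabla u|^2-t^3\int_{B_R}G(u)+e(t),
\]
where
\begin{align*}
e(t)={}&\int_{\{|x|>R\}}\alpha_t^2\Big(\frac12|\nabla u|^2-G(u)\Big)\\
&+\frac{\la^2}{8\pi}\iint_{|x|<|y|}\frac{u(x)^2u(y)^2}{|y|}\,\alpha_t(x)^2\beta_t(x)\alpha_t(y)\beta_t(y)\ud x\ud y.
\end{align*}
Every factor depending on $t$ has the form $1+(t-1)z$ with $0\le z\le\zeta(x)$. Moreover,
\[
\la\int\zeta\phi_uu^2\le R\phi_u(0)\,\la\int\frac{u^2}{|x|}=4\pi R\phi_u(0)^2.
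\]
Consequently, on $(0,2]$,
\[
|e'|+|e''|\le C\int_{\{|x|>R\}}\frac R{|x|}\big(|\nabla u|^2+|G(u)|\big)+CR\phi_u(0)^2.
\]
Apply Lemma~\ref{descent} and average over $R\in[R_1,R_2]$ with respect to $\mathrm dR/R$. Since $\int_0^{|x|}\frac R{|x|}\frac{\mathrm dR}R=1$, we obtain \eqref{nocore}.
\end{proof}

We use the quantitative deformation lemma \cite[Lemma 2.3]{Willem} in the following form.

\begin{lemma}\label{deform}
Let $c,\delta>0$ and $S\subset H^1_r$. Suppose that $\|\G_\la'(u)\|\ge\delta$ whenever $\dist(u,S)\le2\delta$ and $|\G_\la(u)-c|\le\delta$. Then there are $\e>0$ and a continuous map $\eta:H^1_r\to H^1_r$ such that $\eta(0)=0$, $\|\eta(u)-u\|\le\delta$ and $\G_\la(\eta(u))\le\G_\la(u)$ for all $u$, and $\G_\la(\eta(u))\le c-\e$ whenever $u\in S$ and $\G_\la(u)\le c+\e$.
\end{lemma}

\begin{proposition}\label{PSseq}
If $c_\la<\infty$, there are $u_n\in H^1_r$ such that $\G_\la(u_n)\to c_\la$, $\G_\la'(u_n)\to0$ and $\dist(u_n,W_\la)\to0$.
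\end{proposition}

\begin{proof}
Otherwise Lemma~\ref{deform} applies, for some $\delta>0$, with $c=c_\la$ and $S=\{\dist(\cdot,W_\la)\le2\delta\}$. Take an admissible path $\gamma$ with $\max\G_\la\circ\gamma\le c_\la+\e$. Stop it the first time its distance from $W_\la$ equals $2\delta$, if this ever happens. Then $\eta\circ\gamma$ starts at $0$ and has energy at most $c_\la-\e$, so it lies in $W_\la$. But its endpoint either has negative energy or is at distance at least $\delta$ from $W_\la$. This is a contradiction.
\end{proof}

\section{Boundedness of the well}

\begin{proposition}\label{key}
There is an absolute constant $C_*$ with the following property. If $\la>0$, $c_\la<\infty$ and $W_\la$ is unbounded in $H^1_r$, then
\[
\frac\la{C_*}\le\liminf_{s\to\infty}\frac{F(s)}{s^3}\le\limsup_{s\to\infty}\frac{F(s)}{s^3}\le C_*\la.
\]
\end{proposition}

\begin{proof}
Replacing $u$ by $\la u$ and $f(s)$ by $\la f(s/\la)$ turns the coupling into $1$, multiplies the energy by $\la^2$, and divides both limits by $\la$. So we assume $\la=1$ and write $\G$, $W$, $c$ for $\G_1$, $W_1$, $c_1$. By \eqref{AD} and \eqref{mass}, $D$ is unbounded on $W$. As $W$ is connected and contains $0$, $D$ takes every positive value on $W$.

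In what follows, $N$ is an arbitrary large real number. The constants $C$, $C_1$, $k_i$ and $L$ are positive and absolute. The terms $o(N)$, and the meaning of ``large $N$'', may depend on $f$.

\medskip
\emph{Step 1. A constrained minimizer.} Choose a path in $W$ from $0$ to a point where $D=N$. For large $T\ge N$ define
\[
\tilde g(s)=\min\{1,(T+1-s)_+\}\,g(s),
\]
and let $\tilde G$, $\tilde V$, $\tilde\G$ be the corresponding primitive and functionals. The nonlinearity $s+\tilde g(s)$ satisfies $(f_1)$ and $(f_\infty)$. Since $g\ge0$ on $[T,\infty)$, the bounds \eqref{gbounds} hold for $\tilde g$ with the same constants, and
\[
0\le G(s)-\tilde G(s)\le\kappa s^61_{\{s>T\}}.
\]
The chosen path is compact in $L^6$, so we can fix $T$ such that $\tilde\G<c$ on it. Let $\tilde W$ be the component of $0$ in $\{\tilde\G<c\}$. Since $\tilde\G\ge\G$, we have $\tilde W\subset W$. Thus $\tilde W$ is a well for $\tilde\G$, and it meets $\{D=N\}$.

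Let $u_j$ be a minimizing sequence for $\tilde\G$ on $\tilde W\cap\{D=N\}$, and let $m<c$ be the infimum. By \eqref{AD} and \eqref{mass} we may assume $u_j\rightharpoonup u$. Then $D(u)=N$. The functional $\tilde\G-\frac12\|\cdot\|^2$ is weakly sequentially continuous on $H^1_r$, because $|s+\tilde g(s)|\le\e|s|+C_\e s^2$. By convexity and weak lower semicontinuity of the norm,
\[
\max_{0\le t\le1}\tilde\G\big(u+t(u_j-u)\big)\le m+o(1)\quad\text{as }j\to\infty.
\]
Hence $u\in\tilde W$ and $\tilde\G(u)=m$. As $\tilde W$ is open and $D'(u)u=4N\ne0$, there is $\omega\in\R$ with
\begin{equation}\label{EL}
-\Delta u+\omega\phi_uu=\tilde g(u).
\end{equation}

\medskip
\emph{Step 2. As $N\to\infty$,}
\begin{equation}\label{asym}
A(u)=\tfrac12N+o(N),\qquad\tilde V(u)=\tfrac12N+o(N),\qquad\omega\to1.
\end{equation}
By \eqref{AD}, $A(u)/N$ is bounded. Suppose that it tends to $a$ along a sequence. We have
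\[
\frac1N\tilde\G(u(\cdot/t))=t(1-t^2)\Big(\frac{A(u)}{2N}-\frac{t^2}4\Big)+\frac{t^3}N\tilde\G(u).
\]
Since $0\le\tilde\G(u)<c$, these polynomials converge to a polynomial $p$ with $p(1)=0$ and $p'(1)=\frac12-a$. If $a\ne\frac12$, dilation in one direction would give, for large $N$, a descending path from $u$ to negative energy. Hence $a=\frac12$. The second assertion follows from $\tilde\G(u)=o(N)$. The third follows from the Poho\v zaev identity for \eqref{EL},
\[
\tfrac12A(u)+\tfrac54\omega N=3\tilde V(u).
\]
For large $N$ we thus have $A(u)\le N$ and $0<\omega<2$. Testing \eqref{EL} with $u_-$ and using the strong maximum principle gives $u>0$. So Lemma~\ref{modica} applies with $\psi=\omega\phi_u$.

\medskip
\emph{Step 3. Estimates far from the origin.} By \eqref{radial}, $\phi_u(r)\le(N/r)^{1/2}$. Then \eqref{newton} gives
\begin{equation}\label{far1}
\int_{B_r}u^2\le4\pi r\phi_u(r)\le C(Nr)^{1/2},\qquad
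\int_r^\infty u^2\ud t\le\frac{\phi_u(r)}r\le N^{1/2}r^{-3/2}.
\end{equation}
It follows that
\begin{equation}\label{far2}
u(r)^2\le2\Big(\int_r^\infty u^2\ud t\Big)^{1/2}\Big(\int_r^\infty u'^2\ud t\Big)^{1/2}\le CN^{3/4}r^{-7/4}.
\end{equation}
(Radial estimates of this type go back to \cite{Ruiz2}.) For $r\ge\sqrt N$ we get $u^2\le CN^{-1/8}$, and so $\tilde g(u)\le-u/2$. Test \eqref{EL} with $\chi^2u$, where $\chi=\min\{1,(r-\sqrt N)_+\}$. This yields $\int\chi^2u^2\le2\int|\nabla\chi|^2u^2$. Hence, for large $N$,
\begin{equation}\label{small}
\|u\|_2^2\le3\int_{B_{\sqrt N+1}}u^2\le CN^{3/4},\qquad\|\tilde G(u)\|_1\le\tilde V(u)+K\|u\|_2^2\le N.
\end{equation}

\medskip
\emph{Step 4. The upper bound for $F$.} Put $R=N^{-1/3}$. By \eqref{newton} and \eqref{radial},
\[
\phi_u(0)\le\int_0^Ru^2t\ud t+\phi_u(R)\le CN^{2/3}.
\]
For $L\ge2$, apply \eqref{nocore} in $\tilde W$ with $R_1=R/L$ and $R_2=R/\sqrt L$. In view of \eqref{small},
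\begin{equation}\label{inner}
\int_{B_{R/L}}|\nabla u|^2\le3c+\frac{CN}{\log L}.
\end{equation}
On the other hand, $\int U=\tilde V(u)-\omega N/2=o(N)$ by \eqref{asym}. So \eqref{integral} with $\theta=1/128$, together with \eqref{small}, gives
\[
\frac N2\le\frac N4+2^{14}\int\frac{u^2}{|x|^2}+o(N).
\]
Thus $\int_0^\infty u^2\ud r\ge k_1N$ for large $N$. Split this integral at $R/L$ and $LR$. On the last interval use \eqref{far1}. On the first use \eqref{inner} and the inequality
\[
\int_0^\rho u^2\ud r\le2\rho u(\rho)^2+4\int_0^\rho u'^2r^2\ud r,
\]
which follows by integration by parts. With $\sigma=\max_{[R/L,LR]}u$, we find
\[
k_1N\le C\,c+\frac{CN}{\log L}+2LR\sigma^2+NL^{-3/2}.
\]
Fix $L$ so that $C/\log L+L^{-3/2}\le k_1/4$. Then $\sigma\ge s_N:=k_2N^{2/3}$ for large $N$. Since $u(\infty)=0$, there is $r\ge R/L$ with $u(r)=s_N$. As $s_N\le T$, inequality \eqref{pointwise} with $\theta=1$ at this point gives
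\[
G(s_N)=\tilde G(s_N)\le\Big(2\phi_u(0)+\frac K2+\frac{2L^2}{R^2}\Big)s_N^2\le C_1s_N^3.
\]
Every large real number is of the form $s_N$. Hence $\limsup_{s\to\infty}F(s)/s^3\le C_1$.

\medskip
\emph{Step 5. The lower bound for $F$.} By Step 4, $\tilde G(s)\le G(s)\le C_1s^3+C_fs^2$ for $s\ge0$, where $C_f$ depends only on $f$. Let $L\ge1$ be a new constant. By Sobolev's inequality,
\[
\int_{\{u>LN^{2/3}\}}u^3\le L^{-3}N^{-2}\|u\|_6^6\le CL^{-3}N.
\]
Using \eqref{far1} and \eqref{far2} on dyadic annuli,
\[
\int_{\{|x|>LR\}}u^3\le C\sum_{j\ge0}N^{7/8}(2^jLR)^{-3/8}\le CL^{-3/8}N.
\]
Fix $L$ so that these two regions contribute at most $N/8+C_f\|u\|_2^2$ to $\tilde V(u)$. By \eqref{asym} and \eqref{small}, for large $N$,
\[
\frac N4\le|B_{LR}|\max_{[0,LN^{2/3}]}G,\qquad\text{so}\qquad\max_{[0,LN^{2/3}]}G\ge k_3N^2.
\]
Since $G$ is eventually nondecreasing, this maximum equals $G(LN^{2/3})$ for large $N$. Therefore $\liminf_{s\to\infty}F(s)/s^3\ge k_3L^{-3}$.
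\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Proposition~\ref{level}.

\smallskip
(ii) Let $\la\in(0,\la_*)\setminus\Res$. By Proposition~\ref{key}, $W_\la$ is bounded. So the sequence $u_n$ of Proposition~\ref{PSseq} is bounded. Choose $w_n\in W_\la$ with $\|u_n-w_n\|\to0$. Applying \eqref{nocore} to $w_n$ with $R_1=R<1$ and $R_2=\sqrt R$, we obtain
\begin{equation}\label{nobubble}
\lim_{R\to0}\limsup_{n\to\infty}\int_{B_R}|\nabla u_n|^2\le3c_\la<3c_*.
\end{equation}
By Lemma~\ref{compact}, a subsequence of $u_n$ converges strongly. Its limit $u_\la\in\overline{W_\la}$ is a critical point at the level $c_\la>0$, and hence gives a positive solution.

Now let $\la\in(0,\la_*)\cap\Res$. Then $G(s)\le-s^2/4+C|s|^3$ and $c_*=\infty$. Here we use the monotonicity trick of \cite{Struwe,Jean}. Almost every such $\la$ is a point of differentiability of the monotone map $\la\mapsto c_\la$. Fix one, and let $\la_n=\la+1/n$. Take paths $\gamma_n$, admissible for $\la_n$ and hence for $\la$, with $\max\G_{\la_n}\circ\gamma_n\le c_{\la_n}+1/n$. At each point $u$ of $\gamma_n$ with $\G_\la(u)\ge c_\la-1/n$,
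\[
\frac{\la_n^2-\la^2}{4\la^2}D(u)=\G_{\la_n}(u)-\G_\la(u)\le c_{\la_n}-c_\la+\frac2n\le\frac Cn,
\]
where $D$ refers to the coupling $\la$. So $D(u)\le C$. We also have $\G_\la(u)\le C$ and Lions' inequality (see \cite{Ruiz})
\[
\la\int|u|^3=\int\nabla\phi_u\cdot\nabla|u|\le\big(A(u)D(u)\big)^{1/2}.
\]
Hence all these points lie in a fixed ball $S$. If there were no bounded Palais-Smale sequence at the level $c_\la$, Lemma~\ref{deform} would apply to $S$. For large $n$, the admissible path $\eta\circ\gamma_n$ would then have maximal energy less than $c_\la$, which is absurd. So such a sequence exists, and it has a convergent subsequence by Lemma~\ref{compact}.

\smallskip
(iii) Small couplings do not belong to $\Res$, so $u_\la\in\overline{W_\la}$ for them. By Proposition~\ref{level}, $c_\la\to c_0<c_*$ as $\la\to0$. Put $M=3c_0+1$. If $u\in W_\la$ and $A(u)=M$, then \eqref{mass} bounds $\|u\|$ uniformly for small $\la$, and \eqref{AD} gives $M\le3c_\la+C\la^2$. This is false for small $\la$. By connectedness, $W_\la\subset\{A<M\}$, so these wells are uniformly bounded.

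Consequently, if $\la_n\to0$, then $u_{\la_n}$ is a bounded Palais-Smale sequence for $\G_0$ at the level $c_0$. Applying \eqref{nocore} in $W_{\la_n}$ gives \eqref{nobubble} with $c_0$ in place of $c_\la$. By Lemma~\ref{compact}, a subsequence converges to a critical point $u$ of $\G_0$ with $\G_0(u)=c_0$. Also $\|\nabla\phi_{\la_n}\|_2\le C\la_n\to0$.

To see that $u$ is a ground state we argue as in \cite{JT}. Any nontrivial solution $v\in H^1(\R^3)$ of the limit equation is nonnegative and satisfies the Poho\v zaev identity $A(v)=6V(v)$. The dilations of its Schwarz symmetrization form an admissible path, so
\[
c_0\le\max_{t>0}\big(\tfrac t2A(v)-t^3V(v)\big)=\G_0(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
As in \cite{ZdS}, take a nonnegative $v\in H^1_r$ with $\|v\|=1$ and $\|v\|_q^2=1/\mathcal C_q$. Given $\nu\in(\mu_q,\mu]$, put $a=(\mu/\nu)^{1/(6-q)}\ge1$ and $v_a(x)=av(a^2x)$. Then
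\[
\G_\la(tv_a)\le\frac{t^2}2-\frac\nu q\,\mathcal C_q^{-q/2}t^q+C\la^2a^{-6}t^4.
\]
The sum of the first two terms is negative for large $t$. Its maximum is $\frac{q-2}{2q}\nu^{-2/(q-2)}\mathcal C_q^{q/(q-2)}$, which is less than $\frac13\Sob^{3/2}$ because $\nu>\mu_q$. By \eqref{cstar}, $c_\la<c_*$ whenever $\la\le\e a^3$, for some $\e=\e(q,\nu)>0$. The choices $\nu=\mu$ and $\nu=2\mu_q$ give the first two assertions. In the last one, $\limsup_{s\to\infty}F(s)/s^3=\infty$, so $\Res=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
In both cases $F$ is bounded below and $\limsup_{s\to\infty} F(s)/s^3=\infty$. Fix $\la>0$ and a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. For $s\ge1$, the function $v(x)=s\chi(\sqrt s\,x)$ satisfies
\[
\G_\la(v)\le C(1+\la^2)s^{3/2}-|B_1|F(s)s^{-3/2}.
\]
Choose $s$ so that $\G_\la(v)<0$.

Suppose first that $(f_\infty)$ fails. Then $g(s_0)<0$ for some $s_0>\|v\|_\infty$. For $t\ge s_0$, replace $g(t)$ by $g(s_0)(s_0+1-t)_+$. The new nonlinearity satisfies $(f_1)$ and $(f_\infty)$, and for it $\Res=\emptyset$ and $c_\la<\infty=c_*$. Theorem~\ref{main} gives a positive solution $u$ of the modified system. Testing with $(u-s_0)_+$ shows that $u\le s_0$, so $u$ solves \eqref{SP}.

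Suppose now that $(f_\infty)$ holds. Since $\Res=\emptyset$, it suffices to show $c_\la<c_*$. In case (a) this is clear, because $c_*=\infty$. In case (b), take $v_\e=\chi\,(3\e^2)^{1/4}(\e^2+|x|^2)^{-1/2}$. The estimates of \cite{BN} read
\[
A(v_\e)=\Sob^{3/2}+O(\e),\qquad\|v_\e\|_6^6=\Sob^{3/2}+O(\e^3),\qquad\|v_\e\|_2^2=O(\e).
\]
Also $D(v_\e)\le C\|v_\e\|_{12/5}^4=O(\e^2)$. We have $F(t)\ge t^6/6-Ct^2$ for $t\ge0$, and $v_\e\ge\frac12\e^{-1/2}$ on $B_\e$. Hence (b) gives $V(v_\e)\ge\frac16\Sob^{3/2}+M_\e\e$ with $M_\e\to\infty$ as $\e\to0$. So, for $0<t\le2$,
\[
\G_\la(v_\e(\cdot/t))\le\Sob^{3/2}\Big(\frac t2-\frac{t^3}6\Big)+C\e-M_\e\e t^3.
\]
For small $\e$, the right side is less than $\frac13\Sob^{3/2}$ both on $[0,\frac12]$ and on $[\frac12,2]$, and it is negative at $t=2$. By \eqref{cstar}, $c_\la<c_*$.
\end{proof}

\section{Proof of Theorem \ref{non}}

\noindent
We use a Poho\v zaev identity with a variable multiplier, an idea of Brezis and Nirenberg \cite{BN}. Let $u$ be a positive radial solution. It belongs to $C^2(\R^3)$ by elliptic regularity, and $u$, $u'$ decay exponentially by Lemma~\ref{modica}. Put $w=ru$ and $P=1+\la\phi_u$, so that
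\[
w''=(P-\mu u^{q-2}-u^4)w,\qquad P\ge1,\qquad-P/r\le P'\le0.
\]
The function $r^2P$ increases from $0$ to $\infty$, so there is a unique $\rho\in(0,1]$ with $\rho^2P(\rho)=1$.

Fix $\gamma$ with $\frac{q-2}{6-q}<\gamma<1$, which is possible since $q<4$. Fix a nonincreasing $h\in C^\infty(0,\infty)$ with $h(t)=1-t-t^{2-\gamma}$ on $(0,\frac14]$ and $h=0$ on $[1,\infty)$. For $M>0$, write $t=r/\rho$ and set $\xi(r)=r(M+h(t))$ and
\[
J=\xi\Big(\frac12w'^2-\frac12Pw^2+r^2F(u)\Big)-\frac12\xi'ww'+\frac14\xi''w^2.
\]
Then $J(0+)=J(\infty)=0$, and differentiation gives
\[
\frac{J'}{r^2}=\Big(\frac{\xi'''}4-P\xi'-\frac{P'\xi}2\Big)u^2+\frac23\Big(\xi'-\frac\xi r\Big)u^6+\frac\mu q\Big(\frac{q+2}2\xi'-(q-2)\frac\xi r\Big)u^q.
\]
We have $P\xi'+\frac12P'\xi\ge P(\frac M2+th')$. Also $\xi'-\xi/r=th'$, which is nonpositive, and is at most $-t$ for $t\le\frac14$. Finally, $\xi'''$ equals $-(3-\gamma)(2-\gamma)(1-\gamma)\rho^{-2}t^{-\gamma}$ for $t\le\frac14$, is at most $C\rho^{-2}\le CP$ for $\frac14\le t\le1$, and vanishes for $t\ge1$. Since $\rho\le1$, we can fix $M$ so large that
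\begin{equation}\label{Jder}
J'/r^2\le-Pu^2-k\,1_{\{t\le1/4\}}\big(t^{-\gamma}u^2+tu^6\big)+C\mu u^q,
\end{equation}
where $M$, $k>0$ and $C$ depend only on $q$. We show that $J'<0$ everywhere when $\la$ is large. This contradicts $J(0+)=J(\infty)$.

By the weighted arithmetic-geometric mean inequality,
\[
t^{-\gamma}u^2+tu^6\ge t^{-\sigma}u^q,\qquad\sigma=\tfrac14\big(\gamma(6-q)-(q-2)\big)>0.
\]
So $J'<0$ for $t\le t_0$, where $t_0\in(0,\frac14]$ depends only on $\mu$ and $q$. From now on, constants depend only on $\mu$ and $q$.

Let $r\ge t_0\rho$. Then $r^2P(r)\ge t_0^2$, so $\ell:=\frac12t_0P(r)^{-1/2}\le r/2$. On $[r-\ell,r+\ell]$ we have $P\le m^2:=2P(r)$, hence $w''\le m^2w$. Note that $m\ell\le1$. Since $w>0$, the comparison principle gives
\[
w(s)\ge w(r)\,\frac{\sinh\big(m(\ell-|s-r|)\big)}{\sinh(m\ell)}\qquad(|s-r|\le\ell).
\]
It follows that $u\ge u(r)/4$ on $I=[r-\ell/2,r+\ell/2]$. This has two consequences. First, by \eqref{newton},
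\[
P(r)\ge\la^2\int_r^{r+\ell/2}u^2s\ud s\ge\frac{\la^2\ell^2u(r)^2}{16},\qquad\text{so}\qquad u(r)^2\le C\la^{-2}P(r)^2.
\]
Second, the positive function $w$ satisfies $-w''\ge(u(r)^4/256-m^2)w$ on $I$. By Sturm comparison, $u(r)^4/256-m^2\le\pi^2/\ell^2$, so $u(r)^4\le CP(r)$.

Multiplying the two bounds gives $u(r)\le C\la^{-1/3}P(r)^{1/2}$. Since $q<4$ and $P\ge1$,
\[
u(r)^{q-2}\le C\la^{-(q-2)/3}P(r).
\]
For large $\la$, \eqref{Jder} therefore gives $J'(r)<0$ also for $r\ge t_0\rho$. \qed

\end{document}
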